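\documentclass[leqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{question}{Question}

\def\baire{\omega^\omega}
\def\cc{2^{\aleph_0}}
\def\P{\mathbb P}
\def\M{\mathbb M}
\def\I{\mathcal I}
\def\F{\mathcal F}
\def\B{\mathcal B}
\def\FF{\mathsf{FF}}
\def\fil{\mathrm{fil}}
\def\covM{\mathrm{cov}(\mathcal M)}

\begin{document}

\title{Generic Selective Independent Families without Bookkeeping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Fischer and Switzer: the independent family added by a finite support iteration of Mathias forcing with diagonalization filters is densely maximal, its density filter is a $P$-filter, and for a suitable choice of filters the family is selective. The filters are chosen by one explicit rule, which treats all partitions from an intermediate model at once. As a result no bookkeeping and no cardinal arithmetic are needed, and the length of the iteration may be any ordinal of uncountable cofinality.
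\end{abstract}

\maketitle

\section{Introduction}

Given $\I \subseteq [\omega]^\omega$, write $\FF(\I)$ for the set of finite partial functions from $\I$ to $2$. Each $h \in \FF(\I)$ determines a \emph{Boolean combination}
$$\I^h = \bigcap_{h(A) = 0} A \;\cap \bigcap_{h(A) = 1} (\omega \setminus A),$$
where $\I^\emptyset = \omega$. The family $\I$ is \emph{independent} when all its Boolean combinations are infinite. The least size of a maximal independent family is denoted by $\mathfrak i$.

To obtain a model of $\mathfrak i < \mathfrak u$, Shelah \cite{Sh92} constructed from $\mathsf{CH}$ a special kind of maximal independent family, now called \emph{selective}. These families stay maximal in many proper forcing extensions, see \cite{CFG, FM, FS23}. A different source of maximal independent families goes back to Brendle's model of $\mathfrak i < \cc$, see \cite{Hal17} and also \cite{FM, FSh}. Here one repeatedly enlarges an independent family by a Mathias real for a so-called diagonalization filter, taking finite supports. Fischer and Switzer \cite{FS} showed that this \emph{generic family} can be made selective. The purpose of this paper is to give a simpler proof of their theorem, in the following form.

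\begin{theorem}[see Theorem \ref{main} below]\label{intro}
For every iteration of this kind whose length has uncountable cofinality, the generic family is densely maximal and its density filter is a $P$-filter. For every such length and every initial family, there is a choice of diagonalization filters which makes the generic family selective.
\end{theorem}

In \cite[Theorem 3.1]{FS} the second assertion is proved when the length is a cardinal $\kappa$ with $\kappa^{<\kappa} = \kappa$. The task is to put into the density filter a semiselector for each partition of $\omega$ into finite sets. Fischer and Switzer build these semiselectors one at a time, each by a recursion along its own segment of the iteration, and reach all partitions by bookkeeping on names. To get selective families of size less than $\cc$ they use a second iteration, with Hechler reals interleaved.

We replace all of this by one observation. For a fixed $c \subseteq \omega$, the sets
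$$S(c,f) = \{n \in c \mid c \cap (n, f(n)] = \emptyset\}, \qquad f \in \baire,$$
are closed under finite intersections and include a semiselector for every partition into finite sets. If $c$ is the Cohen real that appears at a limit stage, then the sets $S(c,f)$, for all $f$ in an earlier model, fit into a single diagonalization filter. So there is nothing to enumerate. Our proof also does without the partition property, the continuity properties of the density filter and the characterization of $Q$-filters that are quoted in \cite{FS}. It assumes only the basic theory of finite support ccc iterations.

Several ingredients come from earlier work. Lemma \ref{criterion} is a version of a characterization of dense maximality from \cite{FM} and \cite[Lemma 2.4]{FS}. Lemma \ref{mathias} is the usual density argument for this forcing, compare \cite[Lemma 3.6]{FS}. Lemma \ref{key} is a direct form of the arguments for \cite[Lemmas 3.2 and 3.4]{FS}. The plan of spending $\omega$ stages to create a semiselector and $\omega$ more to move it into the density filter is that of \cite[Lemma 3.7]{FS}. That finite support iterations add Cohen reals is folklore, and the use of Cohen reals to find selectors is classical, see \cite{Canjar}.

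\medskip
Section 2 contains the definitions and two short lemmas, and Section 3 completes the proof of Theorem \ref{intro}. Section 4, on which that proof does not depend, recovers the applications given in \cite{FS} and shows that the filters cannot be chosen arbitrarily. We end with a question.

\section{Preliminaries}

Let $\I$ be an independent family. We call $X \subseteq \omega$ \emph{$\I$-large} if $X \cap \I^h$ is infinite for all $h \in \FF(\I)$. As usual, $X \subseteq^* Y$ means that $X \setminus Y$ is finite.

\begin{definition}\hfil
\begin{enumerate}
\item $\I$ is \emph{densely maximal} if, for each $X \subseteq \omega$, every $h \in \FF(\I)$ has an extension $h' \in \FF(\I)$ such that $\I^{h'} \cap X$ is finite or $\I^{h'} \subseteq^* X$.
\item The \emph{density filter} $\fil(\I)$ consists of those $X \subseteq \omega$ such that every $h \in \FF(\I)$ has an extension $h' \in \FF(\I)$ with $\I^{h'} \subseteq^* X$.
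\item A filter is a \emph{$P$-filter} if for any members $X_0, X_1, \dots$ it has a member $B$ with $B \subseteq^* X_k$ for all $k$. It is a \emph{$Q$-filter} if for each partition of $\omega$ into finite pieces it contains a \emph{semiselector}, that is, a set with at most one point in each piece.
\item $\I$ is \emph{selective} if it is densely maximal and $\fil(\I)$ is both a $P$-filter and a $Q$-filter.
\end{enumerate}
\end{definition}

Members of $\fil(\I)$ are clearly $\I$-large. The converse gives dense maximality.

\begin{lemma}\label{criterion}
If every $\I$-large set belongs to $\fil(\I)$, then $\I$ is densely maximal.
\end{lemma}

\begin{proof}
Fix $X$ and $h$, and suppose that $\I^{h'} \cap X$ is infinite for all $h' \supseteq h$. Then $Y = X \cup (\omega \setminus \I^h)$ is $\I$-large. Indeed, let $g \in \FF(\I)$. If $g \cup h$ is a function then $Y \cap \I^g \supseteq X \cap \I^{g \cup h}$, and otherwise $\I^g \subseteq Y$. Hence $Y \in \fil(\I)$, so some $h' \supseteq h$ satisfies $\I^{h'} \subseteq^* Y \cap \I^h \subseteq X$.
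\end{proof}

\begin{definition}
A \emph{diagonalization filter} for $\I$ is a filter $\F$ on $\omega$ which is maximal among the filters consisting of $\I$-large sets. The \emph{Mathias forcing} $\M(\F)$ is the set of pairs $(s,A) \in 2^{<\omega} \times \F$ with $\min A \geq |s|$. We put $(t,B) \leq (s,A)$ if $t \supseteq s$, $B \subseteq A$, and $n \in A$ whenever $n \geq |s|$ and $t(n) = 1$. The \emph{Mathias real} is the set $m$ of all $n$ such that $s(n) = 1$ for some $(s,A)$ in the generic filter.
\end{definition}

By Zorn's lemma, any family of $\I$-large sets which is closed under finite intersections extends to a diagonalization filter. By maximality, a diagonalization filter contains the cofinite sets. Conditions with the same stem $s$ are compatible, so $\M(\F)$ is ccc.

\begin{lemma}\label{mathias}
Let $\F$ be a diagonalization filter for $\I$ and let $m$ be the Mathias real. Then $m \notin \I$ and $\I \cup \{m\}$ is independent. Moreover, every $A \in \F$ is $(\I \cup \{m\})$-large and satisfies $m \subseteq^* A$.
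\end{lemma}

\begin{proof}
Fix $A \in \F$ and $h \in \FF(\I)$. The conditions $(s,B)$ with $B \subseteq A$ are dense, and they force $m \subseteq^* A$. Given such a condition and any $n$ in the infinite set $B \cap \I^h$, we may pad $s$ with zeros to length $n$, append either $0$ or $1$, and shrink $B$ to $B \setminus (n+1)$. So by genericity both $m$ and $\omega \setminus m$ meet $A \cap \I^h$ in an infinite set. This shows that $A$ remains large, and the case $A = \omega$ gives the first assertion.
\end{proof}

\section{Selectivity of the Generic Family}

Throughout this section $\kappa$ is an ordinal of uncountable cofinality and $\I_0$ is an independent family in the ground model $V$. We consider a finite support iteration $\P_\kappa$, with intermediate extensions $V[G_\alpha]$, of the following form. At stage $\alpha < \kappa$ we pick in $V[G_\alpha]$ a diagonalization filter $\F_\alpha$ for $\I_\alpha$, force with $\M(\F_\alpha)$ to add $m_\alpha$, and let $\I_{\alpha+1} = \I_\alpha \cup \{m_\alpha\}$. For limit $\alpha \leq \kappa$ we let $\I_\alpha = \bigcup_{\beta < \alpha} \I_\beta$. By Lemma \ref{mathias} each $\I_\alpha$ is independent and the $m_\alpha$ are pairwise distinct.

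\begin{theorem}\label{main}
For every choice of the filters $\F_\alpha$, the iteration $\P_\kappa$ forces that $\I_\kappa$ is densely maximal and that $\fil(\I_\kappa)$ is a $P$-filter. For a suitable choice it forces that $\I_\kappa$ is selective.
\end{theorem}

The assumption on $\kappa$ is used in two ways. First, $\gamma < \kappa$ implies $\gamma + \omega < \kappa$. Second, any countably many reals of $V[G_\kappa]$ lie in a single $V[G_\gamma]$ with $\gamma < \kappa$, since by the ccc a name for a sequence of reals needs only countably many conditions, each of finite support. Unless we say otherwise, we argue in $V[G_\kappa]$.

\begin{lemma}\label{key}
Let $X \subseteq \omega$.
\begin{enumerate}
\item If $\alpha < \kappa$ and $X \in V[G_\alpha]$ is $\I_\kappa$-large, then $m_\alpha \subseteq^* X$.
\item If $m_\alpha \subseteq^* X$ for infinitely many $\alpha$, then $X \in \fil(\I_\kappa)$.
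\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $A \in \F_\alpha$ and $h \in \FF(\I_\alpha)$ we have $X \cap m_\alpha \cap \I_\alpha^h \subseteq^* X \cap A \cap \I_\alpha^h$. The left side is infinite, because $m_\alpha \cap \I_\alpha^h$ is a Boolean combination of $\I_\kappa$. So in $V[G_\alpha]$ the filter generated by $\F_\alpha$ and $X$ consists of $\I_\alpha$-large sets. By maximality $X \in \F_\alpha$, and hence $m_\alpha \subseteq^* X$.

(2) Given $h \in \FF(\I_\kappa)$, take $m_\alpha \subseteq^* X$ with $m_\alpha \notin \mathrm{dom}(h)$, and let $h' = h \cup \{(m_\alpha, 0)\}$. Then $\I_\kappa^{h'} \subseteq m_\alpha \subseteq^* X$.
\end{proof}

\subsection{Dense Maximality and the $P$-Filter Property}

One argument gives both.

\begin{lemma}\label{pfilter}
$\I_\kappa$ is densely maximal and $\fil(\I_\kappa)$ is a $P$-filter.
\end{lemma}

\begin{proof}
Let $X_0, X_1, \dots$ be $\I_\kappa$-large, and take $\gamma < \kappa$ such that all of them lie in $V[G_\gamma]$. By Lemma \ref{key}(1), $m_{\gamma+n} \subseteq^* X_k$ for all $n, k < \omega$. As in the classical proof that there are no countable gaps, put
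$$B = \bigcup_{n < \omega} (m_{\gamma+n} \cap X_0 \cap \dots \cap X_n).$$
Then $m_{\gamma+n} \subseteq^* B$ for all $n$, so $B \in \fil(\I_\kappa)$ by Lemma \ref{key}(2). Also $B \subseteq^* X_k$ for all $k$, because $B \setminus X_k \subseteq \bigcup_{n<k} (m_{\gamma+n} \setminus X_k)$. Thus $\fil(\I_\kappa)$ is a $P$-filter. It also contains the arbitrary $\I_\kappa$-large set $X_0$, so Lemma \ref{criterion} applies.
\end{proof}

\subsection{The $Q$-Filter Property}

For $c \subseteq \omega$ and $f \in \baire$ recall that
$$S(c,f) = \{n \in c \mid \text{there is no } j \in c \text{ with } n < j \leq f(n)\}.$$
For each limit ordinal $\gamma < \kappa$ define, in $V[G_{\gamma+\omega}]$,
$$c_\gamma = \{n < \omega \mid 0 \in m_{\gamma+n}\} \qquad \text{and} \qquad \mathcal S_\gamma = \{S(c_\gamma, f) \mid f \in \baire \cap V[G_\gamma]\}.$$
The family $\mathcal S_\gamma$ is closed under finite intersections, as $S(c,f) \cap S(c,g) = S(c, \max(f,g))$.

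\begin{lemma}\label{cohen}
Whichever filters are used before stage $\gamma + \omega$, all members of $\mathcal S_\gamma$ are $\I_{\gamma+\omega}$-large.
\end{lemma}

\begin{proof}
Let $f \in \baire \cap V[G_\gamma]$ and let $X$ be a Boolean combination of $\I_{\gamma+\omega}$. Fix $k < \omega$ with $X \in V[G_{\gamma+k}]$, and work in this model. Let $p$ be a condition in the quotient $\P_{\gamma+\omega}/G_{\gamma+k}$. Since $X$ is infinite and $p$ has finite support, there are arbitrarily large $n \in X$ with $n \geq k$ and $\mathrm{supp}(p) \subseteq \gamma + n$. For any such $n$, extend $p$ by placing $(\langle 1 \rangle, \omega \setminus \{0\})$ at coordinate $\gamma + n$, and $(\langle 0 \rangle, \omega \setminus \{0\})$ at the finitely many coordinates $\gamma + j$ with $n < j \leq f(n)$. The resulting condition forces $n \in S(c_\gamma, f)$. By genericity, $X \cap S(c_\gamma, f)$ is infinite.
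\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Lemma \ref{pfilter}. For the second, choose the filters subject to the single rule
\begin{equation}\tag{$*$}
\mathcal S_\gamma \subseteq \F_{\gamma+\omega+k} \quad \text{for all limit } \gamma < \kappa \text{ and all } k < \omega.
\end{equation}
A stage $\alpha$ has at most one representation as $\gamma + \omega + k$ with $\gamma$ a limit, and we can obey $(*)$ at that stage provided the members of $\mathcal S_\gamma$ are $\I_\alpha$-large. For $k = 0$ this is Lemma \ref{cohen}. For $k > 0$ it follows from Lemma \ref{mathias}, since $\mathcal S_\gamma$ is contained in the preceding filter.

Now take a partition of $\omega$ into finite pieces in $V[G_\kappa]$, and let $f(n)$ be the maximum of the piece containing $n$. Fix a limit $\gamma < \kappa$ with $f \in V[G_\gamma]$, and let $S = S(c_\gamma, f)$. If $n < j$ are both in $S$ then $j > f(n)$, so $S$ is a semiselector. By $(*)$ we have $m_{\gamma+\omega+k} \subseteq^* S$ for all $k < \omega$, so $S \in \fil(\I_\kappa)$ by Lemma \ref{key}(2). Hence $\fil(\I_\kappa)$ is a $Q$-filter, and $\I_\kappa$ is selective.
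\end{proof}

\section{Consequences and Complements}

Since Theorem \ref{main} does not tie $\kappa$ to the size of the continuum, it yields \cite[Theorem 4.2]{FS} with no further construction.

\begin{corollary}
Assume $\mathsf{GCH}$ and let $\kappa \leq \lambda$ be cardinals of uncountable cofinality. In some ccc extension $\cc = \lambda$, there is a selective independent family of size $\kappa$, and $\mathfrak i = \kappa$ if $\kappa$ is regular.
\end{corollary}

\begin{proof}
Add $\lambda$ Cohen reals, and then force with $\P_\kappa$, starting from $\I_0 = \emptyset$ and obeying $(*)$. The usual count of names gives $\cc = \lambda$, and $\I_\kappa$ is selective of size $\kappa$. In particular $\mathfrak i \leq \kappa$. If $\kappa$ is regular, then an independent family $\mathcal J$ of size less than $\kappa$ is a subset of $V[G_\gamma]$ for some limit $\gamma < \kappa$. The real $c_\gamma$ is Cohen over this model, so it splits all Boolean combinations of $\mathcal J$. Thus $\mathcal J$ is not maximal.
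\end{proof}

Fischer and Switzer also construct selective families from $\mathfrak p = \cc$ \cite[Theorem 4.1]{FS}. For completeness we derive this from the weaker hypothesis $\covM = \cc$, which is equivalent to Martin's Axiom for countable partial orders \cite[Section 7]{Blass}. We claim no novelty for the method. It is that of Canjar \cite{Canjar} for selective ultrafilters, and generic existence results of this type for independent families are due to Perron \cite{Perron}, who uses the word ``selective'' in a different sense.

\begin{proposition}\label{cov}
If $\covM = \cc$, then each independent family $\I_0$ of size less than $\cc$ is contained in a selective one.
\end{proposition}

\begin{proof}
List in order type $\cc$, infinitely often each, all pairs consisting of a sequence $X_0 \supseteq X_1 \supseteq \cdots$ of subsets of $\omega$ and a function $f \in \baire$. We build continuous increasing chains of independent families $\I_\alpha$ and of families $\B_\alpha$ of $\I_\alpha$-large sets, where $\B_0 = \{\omega\}$ and each $\B_\alpha$ is closed under finite intersections. Both families will have size at most $|\I_0| + |\alpha| + \aleph_0$.

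Consider the pair listed at stage $\alpha$. Call the stage \emph{active} if $A \cap X_j$ is $\I_\alpha$-large for all $A \in \B_\alpha$ and $j < \omega$. At other stages change nothing. At an active stage, order by end extension the finite sequences $\langle (n_j, i_j) \mid j < l \rangle$ with $n_j \in X_j$, $i_j < 2$ and $n_{j+1} > \max(n_j, f(n_j))$. For $A \in \B_\alpha$, $h \in \FF(\I_\alpha)$, $i < 2$ and $k < \omega$, the sequences having a term $(n,i)$ with $k < n \in A \cap \I_\alpha^h$ are dense. A filter meeting these dense sets gives an infinite sequence. Put $S_\alpha = \{n_j \mid j < \omega\}$ and $m_\alpha = \{n_j \mid i_j = 1\}$, so that $m_\alpha \subseteq S_\alpha \subseteq^* X_j$ for all $j$. Both $m_\alpha$ and $S_\alpha \setminus m_\alpha$ meet each $A \cap \I_\alpha^h$ in an infinite set. Hence $m_\alpha \notin \I_\alpha$, and we may add $m_\alpha$ to $\I_\alpha$ and all the sets $A \cap S_\alpha$ to $\B_\alpha$.

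Let $\I$ and $\B$ be the unions of the chains. The members of $\B$ are $\I$-large, so for $A \in \B$ every stage whose sequence is constantly $A$ is active. Thus $A$ almost contains infinitely many members of $\I$, and $A \in \fil(\I)$ as in Lemma \ref{key}(2). The intersection of a member of $\fil(\I)$ with an $\I$-large set is $\I$-large. Therefore each stage at which all $X_j$ are $\I$-large is active, and produces $S_\alpha \in \fil(\I)$. Constant sequences now give dense maximality by Lemma \ref{criterion}, and decreasing sequences from $\fil(\I)$ give the $P$-filter property. For the $Q$-filter property take $X_j = \omega$ and $f$ as in the proof of Theorem \ref{main}.
\end{proof}

Finally, some rule such as $(*)$ is necessary in Theorem \ref{main}.

\begin{proposition}\label{notQ}
Let $\I_0 = \emptyset$ and let $\kappa$ have uncountable cofinality. For some choice of the filters $\F_\alpha$, the iteration $\P_\kappa$ forces that $\fil(\I_\kappa)$ is not a $Q$-filter.
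\end{proposition}

\begin{proof}
Partition $\omega$ into intervals $J_n$ with $|J_n| = n+1$, and call $X$ \emph{thin} if $\sup_n |X \cap J_n|$ is finite. The thin sets form a proper ideal containing the finite sets and all semiselectors. We arrange inductively that no Boolean combination of $\I_\alpha$ is thin. Only successor steps need attention.

By the induction hypothesis, the complements of the thin sets of $V[G_\alpha]$ are $\I_\alpha$-large. Let $\F_\alpha$ contain them all. If $A \in \F_\alpha$ and $h \in \FF(\I_\alpha)$, then $A \cap \I_\alpha^h$ is not thin, since otherwise $\F_\alpha$ would contain $A \setminus \I_\alpha^h$, which is not $\I_\alpha$-large. So for any condition $(s,A)$ and any $k$ there is an $n$ with $|A \cap \I_\alpha^h \cap J_n| \geq k$. One extension of $(s,A)$ puts all these points into $m_\alpha$, and another keeps them all out. By genericity neither $\I_\alpha^h \cap m_\alpha$ nor $\I_\alpha^h \setminus m_\alpha$ is thin, which completes the induction.

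In particular no $m_\alpha$ is thin. By Lemma \ref{key}(1) each member of $\fil(\I_\kappa)$ almost contains some $m_\alpha$, so it is not a semiselector.
\end{proof}

\section{Conclusion and an Open Question}

Proposition \ref{notQ} gives a positive answer to Question 3 of \cite{FS}. Proposition \ref{cov} applies in the Cohen model, which is the subject of Question 2 there. Both constructions of selective families above draw their semiselectors from Cohen genericity, and so they do not settle the main problem raised in that paper.

\begin{question}[Fischer--Switzer]
Does $\mathsf{ZFC}$ prove that a selective independent family exists?
\end{question}

\end{document}
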